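# Online Linear Programming: The Minimax Regret Constant and the Price of Learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider online linear programming (OLP) with $m$ constraints and $n$ columns drawn i.i.d. from an unknown distribution. Li and Ye proved an $O(\log n\log\log n)$ regret bound for their action-history-dependent algorithm, and later work showed that the optimal order is $\log n$ under non-degeneracy conditions. We determine the optimal constant. For a smooth instance, let $H_*$ be the Hessian of the dual objective and $\Sigma_*$ the covariance of the consumption at the optimal price, both restricted to the active constraints. Put $\Lambda=\operatorname{tr}(H_*^{-1}\Sigma_*)$. Over small neighborhoods of the instance, the minimax regret is asymptotically $\Lambda\log n$, and the algorithm of Li and Ye attains it. If the distribution is known, the answer is $\frac12\Lambda\log n$, so learning exactly doubles the regret. Our upper bound does not require strict complementarity, smoothness, or growth conditions at other capacity levels. For continuous rewards with curvature parameter $\lambda$, it gives regret at most $(m/\lambda+o(1))\log n$, and the linear dependence on $m$ is optimal.

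## 1 Introduction

In online linear programming, orders arrive one at a time. Each order offers a reward and requests a vector of resources, and it must be answered before the next one is seen. Regret is the expected loss relative to the linear program (LP) that sees all $n$ orders in advance.

Li and Ye (2022) studied this problem for i.i.d. orders from an unknown distribution. In every period, their action-history-dependent algorithm solves the dual LP of the past orders with the current average inventory as right-hand side. Their main result (Theorem 5) bounds its regret by $O(\log n\log\log n)$. Bray (2025) and Ma et al. (2025) obtained $O(\log n)$, and this order cannot be improved.

These results leave three questions. (i) What is the best constant in front of $\log n$, and how much of it is caused by learning? (ii) Does logarithmic regret with learning require strict complementarity? (iii) How does the regret depend on $m$? The third question was raised by Li and Ye. We answer all three for fixed $m$ and large $n$.

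### 1.1 Key Results and Main Contributions

**An explicit regret bound without non-degeneracy.** Suppose that rewards are continuous and that the dual objective grows quadratically, with matrix $H$, near its minimizer. Theorem 2 bounds the regret of the unmodified algorithm by $(\Gamma+o(1))\log n$, where $\Gamma$ is a second moment of the consumption in the norm of $H^{-1}$. A constraint may be tight and have price zero. The bound is uniform over families of distributions, regardless of the smallest positive price or slack. After a tiny perturbation of the rewards, quadratic growth alone gives $O(\log n)$.

**The minimax constant.** Theorem 3 shows that the local minimax regret of a smooth instance is $\Lambda\log n$ with learning and $\frac12\Lambda\log n$ without it. The lower bounds hold for all policies, including randomized and fractional ones.

**Dependence on the number of constraints.** Under the curvature condition of Li and Ye with parameter $\lambda$, the leading constant is at most $m/\lambda$ (Corollary 1). Example 2 shows that this is essentially attained.

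### 1.2 Literature Review

The closest results concern logarithmic regret with an unknown distribution. Besides the papers above, Lyu (2026) attains $O(\log n)$ with a first-order method, and imposes curvature conditions only at the initial optimal price. All of these works assume non-degeneracy, and they determine the order of the regret rather than its constant. Lower bounds of order $\log n$ are due to Lueker (1998) for one resource and to Bray (2025) for several.

A second line of work removes non-degeneracy when the distribution is known. For finitely many consumption vectors, Jiang, Ma and Zhang (2025) obtain $O(\log^2n)$, and $O(\log n)$ under a uniform second-order growth condition. Chen and Wang (2025) obtain $O(\log^2 n)$ for re-solving under conditions on the primitives. Without quadratic growth, the regret can be of order $\log^2n$ (Zhang 2026a) or polynomial in $n$ (Besbes et al. 2025; Zhang 2026b). Our results do not cover those regimes.

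Sharp constants have appeared in special one-resource models with a known distribution. For the uniform multisecretary problem, Bray (2025) proves the upper bound $(\log(n+1)+7)/8$. Arlotto and Xie (2020) discuss the term $(\log n)/12$ found by Gnedin and Seksenbayev for a knapsack problem with equal rewards. We know of no earlier sharp constant for general OLP or for the learning problem.

Several tools are borrowed. Re-solving is commonly analyzed through a martingale inventory process (Jasin and Kumar 2012) or through a relaxed value function used as a potential (Vera et al. 2021; Balseiro et al. 2024). Our variation is to build the potential from a convex minorant of the dual objective. Bray (2025) used empirical processes to control prices uniformly in the inventory. Martingale multipliers are classical in stochastic programming (Rockafellar and Wets 1976) and are related to information relaxation (Brown et al. 2010). Li and Ye already applied the van Trees inequality (Gill and Levit 1995) to one-resource threshold policies. Perturbing rewards to break ties is also standard (Agrawal et al. 2014).

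## 2 Problem Formulation

Fix $d\in\mathbb R^m$ with $\underline d=\min_i d_i>0$. The orders $(r_t,a_t)\in\mathbb R\times\mathbb R^m$ are i.i.d. with law $\mathcal P$, and their entries may have either sign. The offline value is
$$R_n^*=\max\Big\{\sum_{t=1}^n r_tx_t:\ \sum_{t=1}^n a_tx_t\le nd,\ 0\le x_t\le1\Big\}.$$

A policy $\pi$ knows $n$ and $d$. It chooses $x_t\in[0,1]$ from the first $t$ orders and an independent random seed, which together generate the history $\mathcal H_t$. The inventory $b_t=nd-\sum_{j\le t}a_jx_j$ must stay nonnegative. The revenue and the regret are
$$R_n(\pi)=\sum_{t=1}^n r_tx_t,\qquad \Delta_n^{\mathcal P}(\pi)=\mathbb E[R_n^*-R_n(\pi)].$$

### 2.1 Notations

- $I(\cdot)$ is the indicator function, $\|\cdot\|$ is the Euclidean norm, and $\|u\|_H^2=u^\top Hu$.
- $F(p)=\mathbb E(r-a^\top p)^+$ and $G(p)=\mathbb E[aI(r>a^\top p)]$. The vector $-G(p)$ is a subgradient of the convex function $F$ at $p$.
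- $F_t$ and $G_t$ are the corresponding averages over the first $t$ orders, with $F_0=0$ and $G_0=0$.
- $f(p)=d^\top p+F(p)$ is the dual objective, $p^*$ minimizes it over $p\ge0$, and $x^*=I(r>a^\top p^*)$.
- $k_t=n-t$ is the remaining time and $d_t=b_t/k_t$ is the average inventory. The letter $i$ always indexes coordinates.
- $D(p,q)=F(p)-F(q)+G(q)^\top(p-q)$.
- For a differentiable convex function $\varphi$ on $\mathbb R^m$,
$$D_\varphi(p,q)=\varphi(p)-\varphi(q)-\nabla\varphi(q)^\top(p-q),\qquad c_\varphi(q,y)=\sup_p\{y^\top(p-q)-D_\varphi(p,q)\}.$$

Weak duality gives $\mathbb ER_n^*\le nf(p^*)$.

## 3 Dual Growth and Approximation

### 3.1 Assumptions and Basics

**Assumption 1 (Boundedness).** Almost surely, $|r|\le\bar r$ and $\|a\|\le\bar a$.

Set $\Omega=\{p\ge0:\mathbf 1^\top p\le2\bar r/\underline d\}$. Suppose that $d'\ge(\underline d/2)\mathbf 1$. Comparison with $p=0$ shows that every minimizer over $p\ge0$ of $d'^\top p+F(p)$, or of $d'^\top p+F_t(p)$, lies in $\Omega$.

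**Assumption 2 (Quadratic growth).** There are a positive definite matrix $H$, a number $\delta>0$, and a vector $s\ge0$ with $s^\top p^*=0$, such that
$$f(p)-f(p^*)\ge s^\top(p-p^*)+\tfrac12\|p-p^*\|_H^2\qquad\text{for all }p\ge0\text{ with }\|p-p^*\|_H\le\delta .$$

The choice $s=0$ is allowed. The assumption is one-sided and local, and it concerns only the initial capacity $d$. We put
$$g=d-s,\qquad \Gamma(\mathcal P)=\mathbb E\|ax^*-g\|_{H^{-1}}^2 .$$

Let $\mathcal T_z$ be the set of orders for which $I(r>a^\top p)\ne x^*$ for some $p\ge0$ with $\|p-p^*\|\le z$.

**Assumption 3 (Continuous rewards).**

(a) $\mathbb P(a\ne0,\ r=a^\top p)=0$ for each $p\ge0$.

(b) $\mathbb P(\mathcal T_z)\le\omega(z)$, where $\omega(z)\to0$ as $z\downarrow0$.

Part (a) holds whenever $r$ given $a$ has no atoms. It makes $F$ differentiable with gradient $-G$ at each $p\ge0$, and it makes $G$ continuous on the orthant. By compactness of $\Omega$ and the reverse Fatou lemma, it also gives
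$$\omega_0(z):=\sup_{q\in\Omega}\mathbb P(a\neq0,\ |r-a^\top q|\le z)\to0\quad\text{as }z\downarrow0. \tag{1}$$
Thus (b) follows from (a) for a single distribution. It matters only for uniformity.

A family $\Xi$ of distributions is *uniform* if its members share $\bar r,\bar a,\delta$, positive lower and upper bounds on the eigenvalues of $H$, and (when Assumption 3 is imposed) $\omega$. Constants $C$ and $o(1)$ terms may depend on $m$, $d$, these shared quantities, and an accuracy parameter $\eta$. Constants never depend on $n$ or $t$.

**Proposition 1.** *Let Assumption 1 hold, and let $M=\mathbb E[aa^\top]$ have smallest eigenvalue at least $\lambda_{\min}>0$. Suppose that, for almost every $a$ and all $p\ge0$ with $\|p-p^*\|\le\delta_0$,*
$$\lambda|a^\top(p-p^*)|\le\big|\mathbb P(r>a^\top p\mid a)-\mathbb P(r>a^\top p^*\mid a)\big|\le\mu|a^\top(p-p^*)|, \tag{2}$$
*where $\lambda,\mu,\delta_0>0$. Then Assumption 2 holds with $H=\lambda M$, $s=d-G(p^*)$ and $\delta=\delta_0\sqrt{\lambda\lambda_{\min}}$. Assumption 3(b) holds with $\omega(z)=2\mu\bar az$ for $z\le\delta_0$. Moreover, $\Gamma(\mathcal P)\le m/\lambda$.*

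These hypotheses are a local form of Assumptions 1, 2(a) and 2(b) of Li and Ye. We do not use their strict complementarity condition 2(c), nor their Assumption 3, which extends the conditions to a range of capacities.

### 3.2 Dual Approximation

We approximate $F$ in two ways. The algorithm uses $F_t$, and the analysis uses a strongly convex function lying below $F$. For the first approximation, put $\varepsilon_0=\bar a$ and, for $t\ge1$,
$$\varepsilon_t=\sup_{p\ge0}\|(G_t-G)(p)\|+\frac{m\bar a}t,\qquad \nu_t(z)=\sup_{p\ge0,\ \|p-p^*\|\le z}\|(G_t-G)(p)-(G_t-G)(p^*)\| .$$

**Lemma 1.** *Let Assumptions 1 and 3(a) hold.*

*(a) Almost surely, for every $d'\ge0$ and every minimizer $\hat p$ of $d'^\top p+F_t(p)$ over $p\ge0$, there is a vector $\hat G$ with*
$$(d'-\hat G)^\top(p-\hat p)\ge0\quad\text{for all }p\ge0 \tag{3}$$
*and $\|\hat G-G_t(\hat p)\|\le m\bar a/t$. For $t=0$ one can take $\hat G=0$. In particular, $\|\hat G-G(\hat p)\|\le\varepsilon_t$.*

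*(b) $\mathbb E\varepsilon_t^4\le C/(t+1)^2$. Under Assumption 3(b), also $\mathbb E\nu_t(z)^2\le C\omega(z)/t$.*

**Lemma 2.** *Let Assumptions 1 and 2 hold, and fix $\eta\in(0,1)$. Then $\|g\|\le C$, and there is a differentiable, strongly convex function $\varphi$ on $\mathbb R^m$ with the following properties.*

*(a) $\varphi\le F$ on $\Omega$, $\varphi(p^*)=F(p^*)$, and $p^*$ minimizes $d^\top p+\varphi(p)$ over $\Omega$.*

*(b) $\|\nabla\varphi(q)+g\|\le C\|q-p^*\|$, $D_\varphi(p,q)\ge\|p-q\|^2/C$, and $c_\varphi(q,y)\le C\|y\|^2$.*

*(c) $c_\varphi(q,y)\le\|y\|_{H^{-1}}^2/(2(1-\eta))$ whenever $\|q-p^*\|+\|y\|\le1/C$.*

## 4 Learning Algorithm for OLP

### 4.1 Algorithm, Constraint Process, and Stopping Time

The following is Algorithm 3 of Li and Ye, with the price index shifted by one.

> **Algorithm 1 (Action-history-dependent learning).** For $t=0,\dots,n-1$:
> 1. Choose $p_t\in\arg\min_{p\ge0}\{d_t^\top p+F_t(p)\}$ by any measurable rule.
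> 2. Observe $(r_{t+1},a_{t+1})$. Set $x_{t+1}=1$ if $r_{t+1}>a_{t+1}^\top p_t$ and $a_{t+1}\le b_t$. Otherwise set $x_{t+1}=0$.

Call this policy $\pi_1$. Its *informed* version $\pi_0$ uses $F$ in place of $F_t$, and rejects if no minimizer exists. Its *perturbed* version $\tilde\pi_1$ runs Algorithm 1 on the rewards $r_t+u_t/n$, where the $u_t$ are independent and uniform on $[-1,1]$.

Let $\tau$ be the first $t\ge0$ at which
$$\min_i\,(d_t)_i<\underline d/2\qquad\text{or}\qquad k_t\le1+2\bar a/\underline d .$$
For $t<\tau$ we have $k_t\ge2$, $p_t\in\Omega$ and $b_t\ge\bar a\mathbf 1$, so the inventory never blocks an order. The stopping time detects only shortages. The set of binding constraints may change freely before $\tau$.

**Lemma 3.** *Under Assumptions 1 and 3(a), both $\pi_1$ and $\pi_0$ satisfy $\mathbb E[n-\tau]\le C$.*

### 4.2 Upper Bound for OLP Regret

For $\pi_1$, let $\hat G_t$ be a measurable choice of the vector in Lemma 1(a), with $d'=d_t$ and $\hat p=p_t$. For $\pi_0$, let $\hat G_t=G(p_t)$, which also satisfies (3). Put $e_t=\hat G_t-G(p_t)$.

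Given a strongly convex function $\varphi$, define the potential
$$W_t=\min_{p\in\Omega}\{b_t^\top p+k_t\varphi(p)\},$$
and let $q_t$ be the minimizer. For $t<\tau$, define
$$A_t=c_\varphi(q_t,e_t),\qquad B_t=(k_t-1)\,\mathbb E\Big[c_\varphi\Big(q_t,\frac{a_{t+1}x_{t+1}+\nabla\varphi(q_t)}{k_t-1}\Big)\,\Big|\,\mathcal H_t\Big].$$

**Theorem 1.** *Let Assumptions 1 and 3(a) hold. Let $\varphi$ be differentiable and strongly convex, with $\varphi\le F$ on $\Omega$. For $\pi\in\{\pi_0,\pi_1\}$, on the event $\{t<\tau\}$,*
$$\mathbb E[r_{t+1}x_{t+1}+W_{t+1}\mid\mathcal H_t]\ge W_t-A_t-B_t. \tag{4}$$
*Consequently,*
$$\mathbb ER_n(\pi)\ge n\min_{p\in\Omega}\{d^\top p+\varphi(p)\}-\mathbb E\sum_{t<\tau}(A_t+B_t)-2\bar r\,\mathbb E[n-\tau]. \tag{5}$$

The term $A_t$ is the cost of estimating the distribution from $t$ samples. The term $B_t$ is the cost of spreading one period's randomness over the remaining $k_t-1$ periods. The policy does not use $\varphi$, so the analysis may choose the most favorable one.

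### 4.3 Regret of the Action-History-Dependent Algorithm

**Theorem 2.** *(a) Let $\Xi$ be a uniform family satisfying Assumptions 1–3. Then $\Delta_n^{\mathcal P}(\pi_1)\le C\log n$ for all $n\ge2$ and $\mathcal P\in\Xi$. Moreover, uniformly over $\Xi$ as $n\to\infty$,*
$$\Delta_n^{\mathcal P}(\pi_1)\le\big(\Gamma(\mathcal P)+o(1)\big)\log n,\qquad \Delta_n^{\mathcal P}(\pi_0)\le\big(\tfrac12\Gamma(\mathcal P)+o(1)\big)\log n .$$

*(b) If $\Xi$ is a uniform family satisfying only Assumptions 1 and 2, then $\Delta_n^{\mathcal P}(\tilde\pi_1)\le C\log n$ for all $n\ge2$ and $\mathcal P\in\Xi$.*

The proof shows that $A_t$ and $B_t$ are asymptotically at most $\Gamma/(2t)$ and $\Gamma/(2(n-t))$ in expectation. Each of the two sums contributes at most $\frac12\Gamma\log n$ to leading order. Combining the theorem with Proposition 1 gives the following.

**Corollary 1.** *Let $\Xi$ satisfy the hypotheses of Proposition 1 with common parameters. Then $\sup_{\mathcal P\in\Xi}\Delta_n^{\mathcal P}(\tilde\pi_1)=O(\log n)$. If Assumption 3(a) also holds, then*
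$$\sup_{\mathcal P\in\Xi}\Delta_n^{\mathcal P}(\pi_1)\le\Big(\frac m\lambda+o(1)\Big)\log n .$$

The leading constant does not involve $\mu$, $\lambda_{\min}$, $\bar a$, $\bar r$ or $d$.

## 5 Lower Bound and Discussions

### 5.1 Lower Bound

The first lower bound holds even for policies designed for $\mathcal P$. Define the decision loss
$$L_t=(r_t-a_t^\top p^*)^+-(r_t-a_t^\top p^*)x_t\ \ge0 .$$

**Proposition 2.** *Let Assumptions 1–3 hold, and let $S$ be a set of coordinates with $p_i^*>0$ for $i\in S$. Let $K$ be a positive definite matrix on $\mathbb R^S$. Suppose that $D(p^*+u,p^*)\le\frac12\|u\|_K^2$ for all $u\in\mathbb R^S$ in some ball around zero. Then every policy satisfies*
$$\Delta_n^{\mathcal P}(\pi)\ge\sum_{t\le n/2}\mathbb EL_t+\Big(\tfrac12\operatorname{tr}\big(K^{-1}\operatorname{Cov}(a_Sx^*)\big)-o(1)\Big)\log n .$$
*The $o(1)$ term is independent of $\pi$. It is uniform over a uniform family whose members also share $K$, the ball, a positive lower bound on $\min_{i\in S}p_i^*$, and a vanishing upper bound on $\omega_0$.*

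The logarithmic term comes entirely from the second half of the horizon. A learning cost incurred in the first half is therefore added to it.

To make the two bounds meet, we need a Hessian. Let $\mathcal A=\{i:G_i(p^*)=d_i\}$ be the set of active constraints, including those with price zero. Let $\mathcal F=\{p\ge0:p_i=0\text{ for }i\notin\mathcal A\}$.

**Assumption 4 (Smooth instance).** Assumptions 1 and 3(a) hold and $\mathcal A\neq\varnothing$. The restriction of $G_{\mathcal A}$ to $\mathcal F$ is continuously differentiable near $p^*$, with one-sided derivatives at the boundary. The matrices
$$H_*=-\nabla_{\mathcal A}G_{\mathcal A}(p^*),\qquad \Sigma_*=\operatorname{Cov}(a_{\mathcal A}x^*)$$
are positive definite.

Put $\Lambda=\operatorname{tr}(H_*^{-1}\Sigma_*)$, and let $\mathcal U_\rho$ be the set of distributions $\mathcal P'$ with $|d\mathcal P'/d\mathcal P-1|\le\rho$.

**Theorem 3.** *Let $\mathcal P$ satisfy Assumption 4.*

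*(a) For every $\rho\in(0,1)$,*
$$\liminf_{n\to\infty}\ \inf_\pi\sup_{\mathcal P'\in\mathcal U_\rho}\frac{\Delta_n^{\mathcal P'}(\pi)}{\log n}\ge\Lambda,\qquad \liminf_{n\to\infty}\ \sup_{\mathcal P'\in\mathcal U_\rho}\inf_\pi\frac{\Delta_n^{\mathcal P'}(\pi)}{\log n}\ge\frac\Lambda2 .$$

*(b) With $\pi_0$ informed of $\mathcal P'$,*
$$\lim_{\rho\downarrow0}\limsup_{n\to\infty}\sup_{\mathcal P'\in\mathcal U_\rho}\frac{\Delta_n^{\mathcal P'}(\pi_1)}{\log n}=\Lambda,\qquad \lim_{\rho\downarrow0}\limsup_{n\to\infty}\sup_{\mathcal P'\in\mathcal U_\rho}\frac{\Delta_n^{\mathcal P'}(\pi_0)}{\log n}=\frac\Lambda2 .$$

*(c) If $p_i^*>0$ for all $i\in\mathcal A$, then $\inf_\pi\Delta_n^{\mathcal P}(\pi)=(\frac12\Lambda+o(1))\log n$.*

A neighborhood is necessary in the learning statement, because a policy can have any single distribution built into it. Part (b) shows that Algorithm 1 is optimal at every smooth instance, although it knows neither $\mathcal P$ nor $\rho$.

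**Example 1.** In the multisecretary problem, $m=1$, $a=1$ and $d\in(0,1)$. Suppose the reward has a density $f_r$ that is continuous near $p^*>0$, with $f_r(p^*)>0$. Then $\Lambda=d(1-d)/f_r(p^*)$. For uniform rewards and $d=1/2$, the constant is $1/8$ without learning, so the coefficient in Bray's upper bound is exact. With learning it is $1/4$.

**Example 2.** Let $a$ have independent Bernoulli$(1/2)$ entries, and let $r$ be uniform on $[0,1]$ and independent of $a$. Fix $c\in[0,1/2]$, and set $p^*=(c/m)\mathbf 1$ and $d=G(p^*)\in[1/4,1/2]^m$.

Near $p^*$ we have $G(p)=\mathbb E[a(1-a^\top p)]$. Hence $H_*=M$, and (2) holds with $\lambda=\mu=1$. Every vector in $\{0,1\}^m$ is accepted with positive probability, so $\Sigma_*$ is positive definite. Also $M\succeq\Sigma_*\succeq(1-c)M-dd^\top$, and $d^\top M^{-1}d\le1$ by Cauchy–Schwarz. Therefore
$$(1-c)m-1\le\Lambda\le m .$$
The bound $m/\lambda$ is thus asymptotically tight for small $c$ and large $m$. The case $c=0$ violates strict complementarity in every coordinate and is still covered. For $c>0$, the instance satisfies Assumptions 1 and 2 of Li and Ye with $\lambda=1/10$ on the price set $\{p\ge0:\mathbf 1^\top p\le5\}$. The factor $m$ is therefore unavoidable under those assumptions as well.

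### 5.2 Open Questions

Our remainder terms depend on $m$, and we have not treated the case in which $m$ grows with $n$. When strict complementarity fails, Theorem 3 gives the local minimax constants, but not the optimal regret at the single instance. It is also open whether a first-order method, such as that of Lyu (2026), can attain the constant $\Lambda$.

# Appendices

## A Proofs for Section 3

### A1 Proof of Proposition 1

Let $u=p-p^*$ with $p\ge0$ and $\|u\|\le\delta_0$, and let $s=d-G(p^*)$. Integrating the subgradient along the segment from $p^*$ to $p$ gives
$$f(p)-f(p^*)-s^\top u=\int_0^1\big(G(p^*)-G(p^*+yu)\big)^\top u\,dy .$$
The integrand equals
$$\mathbb E\big[|a^\top u|\cdot|\mathbb P(r>a^\top(p^*+yu)\mid a)-\mathbb P(r>a^\top p^*\mid a)|\big].$$
By (2), the integral lies between $\frac\lambda2\|u\|_M^2$ and $\frac\mu2\|u\|_M^2$.

The upper bound and the optimality of $p^*$ give $s^\top u\ge0$ in every feasible direction. Hence $s\ge0$ and $s^\top p^*=0$. The lower bound is then Assumption 2.

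Given $a$, the thresholds $a^\top p$ in the definition of $\mathcal T_z$ form a closed interval containing $a^\top p^*$. Applying (2) at its two endpoints gives $\mathbb P(\mathcal T_z)\le2\mu\bar az$.

Finally, $g=G(p^*)$ and $\operatorname{Cov}(ax^*)\preceq M$. Therefore $\Gamma=\lambda^{-1}\operatorname{tr}(M^{-1}\operatorname{Cov}(ax^*))\le m/\lambda$. ∎

### A2 Proof of Lemma 1

(a) The case $t=0$ is immediate. For $t\ge1$, the optimality condition gives (3) with $\hat G=t^{-1}\sum_{j\le t}\chi_ja_j$. Here $\chi_j\in[0,1]$, and $\chi_j=I(r_j>a_j^\top\hat p)$ unless $r_j=a_j^\top\hat p$. It suffices to show that, almost surely, no $p\ge0$ ties with more than $m$ orders having $a_j\ne0$.

Any $m+1$ such orders lie in the $m$-dimensional subspace $\{r=a^\top p\}$, so one of them lies in the span of the other $m$. Condition on these $m$ orders, and fix any $p'\ge0$ that ties with all of them. Their span is contained in $\{r=a^\top p'\}$. By Assumption 3(a), the remaining order lies in this set and has $a\neq0$ with probability zero. A union bound over the choices of indices finishes the proof.

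(b) We use the following consequence of Theorems 2.6.7 and 2.14.1 of van der Vaart and Wellner (1996). For a measurable VC-subgraph class with envelope $E$, and for $j\in\{2,4\}$, the supremum over the class of $|\text{sample mean}-\text{mean}|$ has $L^j$ norm at most $C\|E\|_{L^j}/\sqrt t$. The constant depends only on the VC index.

Indicators of half-spaces form a VC-subgraph class. Adding or multiplying by a fixed function preserves this property (their Lemma 2.6.18). Apply the bound to the functions $a_iI(r>a^\top p)$, with envelope $\bar a$ and $j=4$. Then apply it to $a_i(I(r>a^\top p)-x^*)$ for $p\ge0$ and $\|p-p^*\|\le z$, with envelope $\bar aI(\mathcal T_z)$ and $j=2$. Summing over the coordinates gives both claims. ∎

### A3 Proof of Lemma 2

Moving $p^*$ along the $i$-th coordinate in Assumption 2 gives $s_i\le d_i+\bar a$. Hence $g$ is bounded.

Write $u=p-p^*$. The function $f(p)-f(p^*)-s^\top u=F(p)-F(p^*)+g^\top u$ is convex and vanishes at $u=0$. Assumption 2 therefore implies
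$$F(p)-F(p^*)+g^\top u\ge\min\{\tfrac12\|u\|_H^2,\ \tfrac\delta2\|u\|_H\}\qquad\text{for all }p\ge0. \tag{6}$$

Let $h(y)=y^2/2$ for $0\le y\le\delta/2$, and $h(y)=\delta y/2-\delta^2/8$ for $y>\delta/2$. Let $\kappa=\min\{1,\delta/\operatorname{diam}_H\Omega\}$. On $\Omega$, both $h(\|u\|_H)$ and $\frac\kappa2\|u\|_H^2$ are at most the right side of (6). Define
$$\varphi(p)=F(p^*)-g^\top u+(1-\eta)\,h(\|u\|_H)+\frac{\eta\kappa}2\|u\|_H^2 .$$

Then $\varphi\le F$ on $\Omega$, with equality at $p^*$. For $p\ge0$ we also have $d^\top p+\varphi(p)\ge f(p^*)+s^\top p\ge f(p^*)$. This proves (a).

The function $h(\|u\|_H)$ is convex and has a Lipschitz gradient that vanishes at zero. The last term of $\varphi$ is strongly convex. This proves (b).

For (c), let $\|q-p^*\|_H\le\delta/4$. The function $h(\|u\|_H)$ is quadratic on the ball $\|u\|_H\le\delta/2$, so
$$D_\varphi(p,q)\ge\tfrac{1-\eta}2\|p-q\|_H^2\qquad\text{when }\|p-q\|_H\le\delta/4 .$$
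For the other $p$, convexity gives $D_\varphi(p,q)\ge(1-\eta)\frac\delta8\|p-q\|_H$. If $\|y\|_{H^{-1}}\le(1-\eta)\delta/8$, these other points give nonpositive values in the supremum defining $c_\varphi(q,y)$. Maximizing the quadratic bound proves (c). ∎

## B Proofs for the Generic Regret Upper Bound

### B1 Proof of Lemma 3

Fix a coordinate $i$ and let $j<\tau$. Condition (3) implies $\hat G_j\le d_j$, so $G_i(p_j)\le(d_j)_i+\varepsilon_j$. The variable $\zeta_{j+1}=(a_{j+1})_i\,x_{j+1}-G_i(p_j)$ is a martingale difference bounded by $2\bar a$. Moreover,
$$(d_{j+1})_i-(d_j)_i=\frac{(d_j)_i-(a_{j+1})_i\,x_{j+1}}{n-j-1}\ge-\frac{\varepsilon_j+\zeta_{j+1}}{n-j-1}.$$
For $t<n$, it follows that
$$(d)_i-(d_{t\wedge\tau})_i\le\sum_{j<t}\frac{\varepsilon_j}{n-j-1}+\Big|\sum_{j<t\wedge\tau}\frac{\zeta_{j+1}}{n-j-1}\Big|. \tag{7}$$

By Azuma's inequality, the second term has $L^4$ norm at most $C/\sqrt{k_t}$. By Lemma 1(b) and Minkowski's inequality, the first has $L^4$ norm at most
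$$C\sum_{j<t}\frac1{\sqrt{j+1}\,(n-j-1)}\le\frac{C}{\sqrt n}\Big(1+\log\frac n{k_t}\Big)\le\frac C{\sqrt{k_t}},$$
where we split the sum at $n/2$.

If $k_t>1+2\bar a/\underline d$ and $\tau\le t$, then the left side of (7) exceeds $\underline d/2$ for some $i$. Markov's inequality gives $\mathbb P(\tau\le t)\le C/k_t^2$ for such $t$. Hence $\mathbb E[n-\tau]=\sum_{t<n}\mathbb P(\tau\le t)\le C$. ∎

### B2 Proof of Theorem 1

Write $k=k_t$, $q=q_t$ and $(r,a,x)=(r_{t+1},a_{t+1},x_{t+1})$. The first-order optimality of $q$ gives
$$b_t^\top p+k\varphi(p)\ge W_t+kD_\varphi(p,q)\qquad\text{for all }p\in\Omega. \tag{8}$$

*The change in the potential.* Subtract $xa^\top p+\varphi(p)$ from (8), and expand $\varphi(p)$ around $q$. This yields
$$b_{t+1}^\top p+(k-1)\varphi(p)\ge W_t-xa^\top q-\varphi(q)-\big[(ax+\nabla\varphi(q))^\top(p-q)-(k-1)D_\varphi(p,q)\big].$$
Minimizing over $p\in\Omega$ and taking conditional expectations, we obtain
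$$\mathbb E[W_{t+1}\mid\mathcal H_t]\ge W_t-\mathbb E[xa^\top q\mid\mathcal H_t]-\varphi(q)-B_t. \tag{9}$$

*The reward.* Since $t<\tau$, we have $x=I(r>a^\top p_t)$ and $p_t\in\Omega$. Therefore
$$\begin{aligned}\mathbb E[(r-a^\top q)x\mid\mathcal H_t]&=F(p_t)+G(p_t)^\top(p_t-q)\\&\ge\varphi(p_t)+d_t^\top(p_t-q)-e_t^\top(p_t-q)\\&\ge\varphi(q)+D_\varphi(p_t,q)-e_t^\top(p_t-q).\end{aligned}\tag{10}$$
The second line uses $\varphi\le F$ and (3) with $p=q$. The third uses (8) with $p=p_t$, divided by $k$. The last expression is at least $\varphi(q)-A_t$. Adding (9) gives (4).

Now sum (4) over $t<\tau$. Taking $p=0$ in the definition of $W_\tau$ shows that $W_\tau\le k_\tau\varphi(0)\le k_\tau\bar r$. The revenue after $\tau$ is at least $-k_\tau\bar r$. This proves (5). ∎

## C Regret Analysis: Proof of Theorem 2

Fix $\eta\in(0,1)$ and take $\varphi$ from Lemma 2. Weak duality, Theorem 1 and Lemma 3 give
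$$\Delta_n^{\mathcal P}(\pi)\le C+\mathbb E\sum_{t<\tau}(A_t+B_t). \tag{11}$$

**Step 1: the logarithmic order.** By Lemma 2(b), on $\{t<\tau\}$,
$$A_t\le C\varepsilon_t^2,\qquad B_t\le C/k_t. \tag{12}$$
Since $\mathbb E\varepsilon_t^2\le C/(t+1)$, the right side of (11) is at most $C\log n$.

This also proves part (b). Replace $\bar r$ by $\bar r+1$ throughout. The perturbed distribution satisfies Assumption 3(a), and by Jensen's inequality its version of $F$ is at least the original $F$. Theorem 1 therefore applies to it with the $\varphi$ built from the original distribution. By (5), (12) and Lemma 3, the expected perturbed revenue is at least $nf(p^*)-C\log n$. The true revenue differs from it by at most 1.

**Step 2: the prices are close to $p^*$.** Put $\Phi_t=b_t^\top p^*+k_tF(p^*)-W_t$. Then $\Phi_0=0$, and (8) gives
$$\Phi_t\ge k_tD_\varphi(p^*,q_t)\ge k_t\|q_t-p^*\|^2/C .$$
On $\{t<\tau\}$, inequality (4) gives
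$$\mathbb E[\Phi_{t+1}-\Phi_t\mid\mathcal H_t]\le\mathbb E[(r_{t+1}-a_{t+1}^\top p^*)x_{t+1}\mid\mathcal H_t]-F(p^*)+A_t+B_t\le A_t+B_t .$$
Hence $\mathbb E\Phi_{t\wedge\tau}\le C\log n$.

Call $t$ *central* if $\min\{t,k_t\}\ge\log^2n$. By (12), the other periods contribute $O(\log\log n)$ to (11). For central $t$,
$$\mathbb E[\|q_t-p^*\|^2I(t<\tau)]\le C/\log n .$$

The left side of (10) is at most $F(q_t)$. The functions $F$ and $\varphi$ are Lipschitz on $\Omega$ and agree at $p^*$. Thus, on $\{t<\tau\}$,
$$\|p_t-q_t\|^2\le CD_\varphi(p_t,q_t)\le C\big(F(q_t)-\varphi(q_t)+\varepsilon_t\big)\le C\big(\|q_t-p^*\|+\varepsilon_t\big).$$

Let $z_n=(\log n)^{-1/8}$ and
$$\mathcal E_t=\{t<\tau,\ \|q_t-p^*\|+\|p_t-p^*\|+\varepsilon_t\le z_n\}.$$
The preceding bounds and Markov's inequality give, for central $t$,
$$\mathbb P(\{t<\tau\}\setminus\mathcal E_t)\le C(\log n)^{-1/2}z_n^{-2}=C(\log n)^{-1/4}. \tag{13}$$

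**Step 3: the learning term.** Let $t$ be central and $n$ large. On $\mathcal E_t$, Lemma 2(c) gives $A_t\le\|e_t\|_{H^{-1}}^2/(2(1-\eta))$. On the same event, Lemma 1(a) gives
$$\|e_t-(G_t-G)(p^*)\|\le\nu_t(z_n)+m\bar a/t .$$
We also have
$$t\,\mathbb E\|(G_t-G)(p^*)\|_{H^{-1}}^2=\operatorname{tr}(H^{-1}\operatorname{Cov}(ax^*))\le\Gamma,\qquad t\,\mathbb E\nu_t(z_n)^2\le C\omega(z_n)=o(1).$$
Outside $\mathcal E_t$, the contribution of $A_t$ is $o(1)/t$, by (12), (13), Cauchy–Schwarz and the fourth-moment bound on $\varepsilon_t$. Therefore
$$\mathbb E[A_tI(t<\tau)]\le\frac1t\Big(\frac\Gamma{2(1-\eta)}+o(1)\Big).$$
For $\pi_0$ we have $e_t=0$, and hence $A_t=0$.

**Step 4: the fluctuation term.** For central $t$ and large $n$, Lemma 2(c) gives, on $\mathcal E_t$,
$$B_t\le\frac{\mathbb E[\|a_{t+1}x_{t+1}+\nabla\varphi(q_t)\|_{H^{-1}}^2\mid\mathcal H_t]}{2(1-\eta)(k_t-1)} .$$
On this event $\|\nabla\varphi(q_t)+g\|\le Cz_n$. Also, $x_{t+1}=I(r_{t+1}>a_{t+1}^\top p^*)$ unless the new order lies in $\mathcal T_{z_n}$. The numerator is therefore at most $\Gamma+Cz_n+C\omega(z_n)$. Using (12) and (13) outside $\mathcal E_t$, we get
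$$\mathbb E[B_tI(t<\tau)]\le\frac1{k_t-1}\Big(\frac\Gamma{2(1-\eta)}+o(1)\Big).$$

All the $o(1)$ terms are uniform over central $t$ and over $\mathcal P\in\Xi$, and $\Gamma$ is bounded on $\Xi$. Sum the bounds of Steps 3 and 4 in (11). Letting $n\to\infty$ and then $\eta\downarrow0$ completes the proof. ∎

## D Lower Bound

### D1 Proof of Proposition 2

**Step 1: the offline value.** Write $f_n(p)=d^\top p+F_n(p)$, so that $R_n^*=n\min_\Omega f_n$ by LP duality. Lemma 2 gives $f(p)-f(p^*)\ge\|p-p^*\|^2/C$ on $\Omega$. Integrating $G_n-G$ along the segment from $p^*$ to $p$ gives
$$f_n(p)-f_n(p^*)\ge\|p-p^*\|^2/C-\varepsilon_n\|p-p^*\|\ge-C\varepsilon_n^2 .$$
Thus $\mathbb ER_n^*\ge nf(p^*)-C$.

**Step 2: a martingale price.** Define
$$x_t^*=I(r_t>a_t^\top p^*),\qquad \xi_t=(a_t)_S\,x_t^*-G_S(p^*),\qquad T=\operatorname{tr}(K^{-1}\operatorname{Cov}(a_Sx^*)).$$
Let $n_0=\lfloor n/2\rfloor$, $n_1=n-\lceil\log^2n\rceil$ and $z_n=(\log n)^{-1/2}$. Set $U_t=0$ for $t\le n_0$. For $n_0<t\le n_1$, set
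$$U_t=U_{t-1}+J_t\frac{K^{-1}\xi_t}{n-t},\qquad J_t=I(\|U_{t-1}\|_K\le z_n).$$
Keep $U_t$ constant after $n_1$.

The process $U_t$ is a martingale in $\mathbb R^S$. For large $n$ it satisfies $\|U_t\|_K\le2z_n$, so the price $Q_t=p^*+U_t$ is nonnegative. Moreover,
$$\mathbb E\|U_t\|_K^2\le T\sum_{n_0<j\le t\wedge n_1}\frac1{(n-j)^2}\le\frac C{\log^2n}. \tag{14}$$
In particular, $\mathbb P(J_t=0)\le C/\log n$.

For any policy we have $Q_n^\top b_n\ge0$, and $\mathbb E[Q_n\mid\mathcal H_t]=Q_t$. Hence
$$\mathbb ER_n(\pi)\le\mathbb E[R_n(\pi)+Q_n^\top b_n]=nd^\top p^*+\sum_{t=1}^n\mathbb E[(r_t-a_t^\top Q_t)x_t]. \tag{15}$$

**Step 3: the terms of (15).** For $t\le n_0$, the $t$-th term equals $F(p^*)-\mathbb EL_t$. For $t>n_0$, convexity of the positive part bounds it by
$$\mathbb E(r_t-a_t^\top Q_t)^+\le\mathbb EF(Q_{t-1})-\mathbb E[I(r_t>a_t^\top Q_t)\,a_t^\top(Q_t-Q_{t-1})]. \tag{16}$$
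Since $\mathbb EU_{t-1}=0$, the hypothesis on $D$ gives $\mathbb EF(Q_{t-1})\le F(p^*)+\frac12\mathbb E\|U_{t-1}\|_K^2$.

The last expectation in (16) vanishes for $t>n_1$. For $t\le n_1$, its indicator differs from $x_t^*$ with probability at most $\omega_0(Cz_n)=o(1)$. Also $\mathbb E[x_t^*(a_t)_S^\top K^{-1}\xi_t]=T$, and $J_t$ is independent of the $t$-th order. This expectation is therefore at least $(T-o(1))/(n-t)$.

Let $\Theta_n=\sum_{n_0<t\le n_1}1/(n-t)=\log n-O(\log\log n)$. Exchanging the order of summation in (14) gives $\sum_t\mathbb E\|U_{t-1}\|_K^2\le T\Theta_n$. Thus
$$\mathbb ER_n(\pi)\le nf(p^*)-\sum_{t\le n_0}\mathbb EL_t-\big(\tfrac12T-o(1)\big)\Theta_n .$$
Combining this with Step 1 proves the bound. The error terms involve only the quantities listed in the proposition. ∎

### D2 Stability of Smooth Instances

Primes denote quantities computed under $\mathcal P'$. We identify points of $\mathcal F$ with their coordinates in $\mathcal A$.

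**Lemma 4.** *Let Assumption 4 hold and fix $\eta\in(0,1/3)$. There are $\rho_0>0$ and a ball $O$ centered at $p^*$ with the following properties.*

*(a) For all $\mathcal P'\in\mathcal U_{\rho_0}$ and $p,q\in O\cap\mathcal F$,*
$$\tfrac{1-\eta}2\|p-q\|_{H_*}^2\le D'(p,q)\le\tfrac{1+\eta}2\|p-q\|_{H_*}^2 .$$

*(b) For $\mathcal P'\in\mathcal U_{\rho_0}$, the function $f'$ has a unique minimizer over $p\ge0$, and it lies in $O\cap\mathcal F$. As $\rho\downarrow0$, this minimizer tends to $p^*$ uniformly over $\mathcal U_\rho$.*

*(c) $\mathcal U_{\rho_0}$ is a uniform family satisfying Assumptions 1–3, with $s=0$ and $H=\operatorname{diag}((1-\eta)H_*,\ \eta^{-1}\mathrm{Id})$.*

*Proof.* The quantity $D(p,q)$ is the expectation of the nonnegative variable $(r-a^\top p)^+-(r-a^\top p)I(r>a^\top q)$. Hence $(1-\rho)D\le D'\le(1+\rho)D$ on $\mathcal U_\rho$. Taylor's theorem for $F$ on $\mathcal F$ now gives (a).

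By the optimality conditions, $p^*\in\mathcal F$ and $G_i(p^*)<d_i$ for $i\notin\mathcal A$. Shrink $O$ and $\rho_0$ so that $d_i-G_i'(p)\ge\gamma>0$ for all $i\notin\mathcal A$ and all $p\ge0$ in $O$. For such a point $p$, let $\bar p$ be its projection on $\mathcal F$. The subgradient inequality gives
$$f'(p)\ge f'(\bar p)+\gamma\|p-\bar p\|. \tag{17}$$

For $\mathcal P'=\mathcal P$, we also have $f(\bar p)-f(p^*)=D(\bar p,p^*)$. So $p^*$ is a strict local minimizer of the convex function $f$, and hence the unique minimizer. Since $\sup_\Omega|f'-f|\le C\rho$, every minimizer $q$ of $f'$ tends to $p^*$ uniformly as $\rho\downarrow0$. For small $\rho_0$, inequality (17) then forces $q\in\mathcal F$.

The optimality of $q$ gives $f'(\bar p)-f'(q)\ge D'(\bar p,q)$. For $p\ge0$ in $O$ with $\|p-\bar p\|\le2\gamma\eta$, part (a) and (17) yield
$$f'(p)-f'(q)\ge\tfrac{1-\eta}2\|\bar p-q\|_{H_*}^2+\tfrac1{2\eta}\|p-\bar p\|^2 .$$
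This proves uniqueness, and Assumption 2 with a common $\delta$. Assumptions 1 and 3(a) pass from $\mathcal P$ to $\mathcal P'$. By (1), Assumption 3(b) holds with $\omega(z)=2\omega_0(\bar az)$. ∎

### D3 Proof of Theorem 3

Fix $\eta\in(0,1/3)$ throughout.

**Step 1: the upper bounds and part (c).** Use $H$ and $s$ from Lemma 4(c). As $\rho\downarrow0$, Lemma 4(b) and (1) show that, uniformly over $\mathcal U_\rho$,
$$\Gamma(\mathcal P')\to\frac\Lambda{1-\eta}+\eta\sum_{i\notin\mathcal A}\mathbb E(a_ix^*-d_i)^2 .$$
Apply Theorem 2(a) and let $\eta\downarrow0$. This gives the inequalities "$\le$" in (b), and the upper bound in (c). The lower bound in (c) follows from Proposition 2 with $S=\mathcal A$ and $K=(1+\eta)H_*$, on letting $\eta\downarrow0$.

It remains to prove (a), which also gives "$\ge$" in (b).

**Step 2: a family of nearby distributions.** Write $\|\cdot\|_*=\|\cdot\|_{H_*^{-1}}$ and $\psi=\Sigma_*^{-1}(a_{\mathcal A}x^*-d_{\mathcal A})$. Under $\mathcal P$,
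$$\mathbb E\psi=0,\qquad\mathbb E[\psi\psi^\top]=\Sigma_*^{-1},\qquad\mathbb E[a_{\mathcal A}x^*\psi^\top]=\mathrm{Id}.$$
For a small $\beta>0$, define
$$d\mathcal P_\theta=(1+\theta^\top\psi)\,d\mathcal P,\qquad\theta\in\Theta=\{\theta\in\mathbb R^{\mathcal A}:\|\theta-\beta H_*\mathbf 1\|_*\le\beta^2\}.$$
For small $\beta$, all these distributions lie in $\mathcal U_\rho\cap\mathcal U_{\rho_0}\cap\mathcal U_\eta$. We use a subscript $\theta$ for quantities under $\mathcal P_\theta$. Let $q_\theta\in\mathcal F$ be the dual minimizer, and put $u=q_\theta-p^*$.

As $\beta\downarrow0$, we have $u\to0$ uniformly over $\Theta$. By Assumption 4 and (1),
$$d_{\mathcal A}-G_\theta(q_\theta)_{\mathcal A}=H_*u-\theta+o(\|u\|+\beta)=H_*(u-\beta\mathbf 1)+o(\|u\|+\beta).$$
Test the optimality condition for $q_\theta$ at the point $p^*+\beta\mathbf 1\in\mathcal F$. This gives
$$\|u-\beta\mathbf 1\|_{H_*}^2\le o(\|u\|+\beta)\,\|u-\beta\mathbf 1\|,$$
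and hence $u=\beta\mathbf 1+o(\beta)$. For small $\beta$ we conclude that
$$(q_\theta)_i\ge\beta/2\quad(i\in\mathcal A),\qquad G_\theta(q_\theta)_{\mathcal A}=d_{\mathcal A}.$$

The covariance of $a_{\mathcal A}I(r>a^\top q_\theta)$ under $\mathcal P_\theta$ tends to $\Sigma_*$ as $\beta\downarrow0$. Apply Proposition 2 with $S=\mathcal A$ and $K=(1+\eta)H_*$. For each sufficiently small fixed $\beta$, uniformly in $\theta\in\Theta$ and in $\pi$,
$$\Delta_n^{\mathcal P_\theta}(\pi)\ge\sum_{t\le n/2}\mathbb E_\theta L_t+\Big(\frac{\Lambda-\eta}{2(1+\eta)}-o(1)\Big)\log n. \tag{18}$$
Here $L_t$ is defined with the price $q_\theta$. Since $L_t\ge0$ and $\eta$ is arbitrary, this proves the second inequality of (a).

**Step 3: every decision rule yields an estimator.** For a measurable rule $\chi(r,a)\in[0,1]$, put
$$\ell_\theta(\chi)=\mathbb E_\theta[(r-a^\top q_\theta)^+-(r-a^\top q_\theta)\chi].$$
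We construct $\hat\theta(\chi)\in\Theta$, not depending on $\theta$, such that
$$\ell_\theta(\chi)\ge\frac{1-3\eta}2\|\hat\theta(\chi)-\theta\|_*^2\qquad\text{for all }\theta\in\Theta. \tag{19}$$

Let $\alpha=\mathbb E[a_{\mathcal A}\chi]$ and $V=\mathbb E[a_{\mathcal A}\chi\psi^\top]$, both computed under $\mathcal P$. Then $\mathbb E_\theta[a_{\mathcal A}\chi]=\alpha+V\theta$. Operator norms and projections below refer to $\|\cdot\|_*$. We write $\sigma=\|\hat\theta-\theta\|_*$, which is at most $2\beta^2$.

*Case 1: $\|V-\mathrm{Id}\|\le\eta$.* Let $\tilde\theta=V^{-1}(d_{\mathcal A}-\alpha)$, and let $\hat\theta$ be its projection on $\Theta$. The excess consumption $y=\mathbb E_\theta[a_{\mathcal A}\chi]-d_{\mathcal A}=V(\theta-\tilde\theta)$ satisfies $\|y\|_*\ge(1-\eta)\sigma$.

For $v\in\mathbb R^{\mathcal A}$, we have $\mathbb E_\theta[(r-a^\top(q_\theta+v))\chi]\le F_\theta(q_\theta+v)$. Since $G_\theta(q_\theta)_{\mathcal A}=d_{\mathcal A}$, this rearranges to
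$$\ell_\theta(\chi)\ge-v^\top y-D_\theta(q_\theta+v,q_\theta).$$
Choose $v$ with $\|v\|_{H_*}=\sigma$ and $-v^\top y=\sigma\|y\|_*$. Because $\sigma\le2\beta^2$ and $(q_\theta)_i\ge\beta/2$ on $\mathcal A$, the point $q_\theta+v$ lies in $O\cap\mathcal F$ for small $\beta$. Lemma 4(a) gives $\ell_\theta(\chi)\ge(1-\eta)\sigma^2-\frac{1+\eta}2\sigma^2$, which is (19).

*Case 2: $\|V-\mathrm{Id}\|>\eta$.* Let $\hat\theta$ be the center of $\Theta$. Since $V-\mathrm{Id}=\mathbb E[a_{\mathcal A}(\chi-x^*)\psi^\top]$, we have $\mathbb E[I(a\neq0)|\chi-x^*|]\ge c_\eta$ for some $c_\eta>0$ independent of $\beta$ and $\chi$. Fix $z>0$ with $\omega_0(2z)\le c_\eta/2$.

For small $\beta$, we have $|a^\top(q_\theta-p^*)|\le z$ and $d\mathcal P_\theta/d\mathcal P\ge1/2$. On the event $|r-a^\top p^*|>2z$, the prices $q_\theta$ and $p^*$ then give the same decision, and $|r-a^\top q_\theta|\ge z$. Thus
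$$\ell_\theta(\chi)=\mathbb E_\theta\big[|r-a^\top q_\theta|\,|\chi-I(r>a^\top q_\theta)|\big]\ge zc_\eta/4 .$$
For small $\beta$ this exceeds $2\beta^4\ge\sigma^2/2$, so (19) holds again.

Now fix $\beta$ small enough for all the requirements above. Given $\mathcal H_t$, any policy applies some rule $\chi_t$ to order $t+1$. Then $\hat\theta_t=\hat\theta(\chi_t)$ is an estimator based on $t$ orders and the seed, and
$$\mathbb E_\theta L_{t+1}\ge\tfrac{1-3\eta}2\,\mathbb E_\theta\|\hat\theta_t-\theta\|_*^2 . \tag{20}$$

**Step 4: the cost of learning.** We include the short proof of the van Trees bound that we need. Draw $\theta$ from the density $w(\theta)\propto(\beta^4-\|\theta-\beta H_*\mathbf 1\|_*^2)^2$ on $\Theta$. This density vanishes on the boundary and has a finite Fisher information matrix $\mathcal I_w$. Let $\psi_j$ be the value of $\psi$ at order $j$, and define the joint score
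$$\Psi=\nabla\log w(\theta)+\sum_{j\le t}\frac{\psi_j}{1+\theta^\top\psi_j}.$$

Take expectations jointly over $\theta$, the orders and the seed. Integration by parts in $\theta$ gives $\mathbb E[(\hat\theta_t-\theta)\Psi^\top]=\mathrm{Id}$. Given $\theta$, the summands in $\Psi$ are independent and centered. Also $1+\theta^\top\psi\ge1-\eta$. Hence
$$\mathbb E[\Psi\Psi^\top]\preceq\mathcal I_w+\frac t{1-\eta}\Sigma_*^{-1}\preceq\frac{t+t_0}{1-\eta}\Sigma_*^{-1}$$
for a constant $t_0>0$ independent of $n$, $t$ and $\pi$. The matrix Cauchy–Schwarz inequality gives
$$\mathbb E[(\hat\theta_t-\theta)(\hat\theta_t-\theta)^\top]\succeq\frac{1-\eta}{t+t_0}\Sigma_*,\qquad\text{so}\qquad\mathbb E\|\hat\theta_t-\theta\|_*^2\ge\frac{(1-\eta)\Lambda}{t+t_0}.$$

Insert this bound in (20), sum over the first half of the horizon, and average (18) over $\theta$. Uniformly over all policies,
$$\sup_{\mathcal P'\in\mathcal U_\rho}\Delta_n^{\mathcal P'}(\pi)\ge\Big(\frac{(1-3\eta)(1-\eta)\Lambda}2+\frac{\Lambda-\eta}{2(1+\eta)}-o(1)\Big)\log n .$$
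Letting $\eta\downarrow0$ proves the first inequality of (a). ∎
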